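\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\dd}{{\textup d}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\st}{\mu^{\rm st}}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem*{mtc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
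\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Gallavotti--Cohen relation for the energy flux in Navier--Stokes flows with thermal noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes system with thermal noise in dimensions two and three, stirred on finitely many Fourier modes with arbitrary intensity. We prove exponential mixing, a local large deviation principle and the Gallavotti--Cohen relation for the flux of energy through the scales, and we show that the mean flux is at least a fixed fraction of the stirring power. The estimates are uniform in both the viscosity and the ultraviolet cut-off. In dimension two, we compute the limit of the rate function as the cut-off is removed. For the two-dimensional equation with space-time white noise, we prove the fluctuation relation for the enstrophy flux without any cut-off. The proofs rest on direct and reverse hypercontractive inequalities from which the nonlinearity drops out.
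\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper deals with the fluctuations of the energy flux in a randomly stirred fluid. Jak\v si\'c, Nersesyan, Pillet and Shirikyan~\cite{JNPS1} proved a large deviation principle (LDP) for the occupation measures of the kicked Navier--Stokes system. They presented it as the opening stage of a programme leading to the Gallavotti--Cohen fluctuation relation~\cite{GC} for functionals of physical interest. The LDP has since been extended in many directions. To our knowledge, however, the fluctuation relation for a hydrodynamic flux has remained formal, unless the number of modes is frozen. We prove it here for a fluid subject to thermal noise.

We first state the results in the simplest setting. Let $\{e_j\}$ be the real trigonometric orthonormal basis of divergence-free vector fields with zero mean on $\T^d=\R^d/2\pi\Z^d$, and let $\pm k_j$ be the wave vectors of~$e_j$. Write $\sP_N$ for the orthogonal projection onto the span of the $e_j$ with $|k_j|\le N$. Consider the equation
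\begin{equation}\label{0.1}
\p_tu+\sP_N\lag u,\nabla\rag u=\nu\Delta u+\sum_{|k_j|\le N}\sqrt{2\nu T_j}\,|k_j|\,\dot W_j(t)\,e_j,\qquad u=\sP_Nu,
\end{equation}
where $W_j$ are independent Brownian motions. When $T_j\equiv1$, this is the Landau--Lifshitz model of a fluid at unit temperature, with the molecular cut-off~$N$; see~\cite{FNS,BGME}. The equation with $N=\infty$ is critical for $d=2$ and supercritical for $d=3$.

We stir the large scales by taking $T_j=T>1$ for $|k_j|\le K$ and $T_j=1$ otherwise. The number~$T$ is arbitrary, so the thermal background may be as weak as we like compared with the stirring. The power of the stirring and the flux of energy across the wave number~$K$ are
$$
\EE=\nu(T-1)\sum_{|k_j|\le K}|k_j|^2,\qquad \Pi(u)=\bigl(\lag u,\nabla\rag u,\sP_Ku\bigr)_{L^2}.
$$
Let $\mu_T$ be the Gaussian measure under which the coordinates of~$u$ are independent and centred, with variances~$T_j$. We assume that the law of~$u(0)$ has a density bounded by~$M$ with respect to~$\mu_T$.

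\begin{mta}
Let $d=2$ or~$3$. There are positive numbers $C$, $c$ and~$N_0$, depending only on $K$, $T$ and~$M$, such that the following holds for all $N\ge N_0$ and $\nu\in(0,1]$.
\begin{itemize}
\item[\rm(a)] The total variation distance between the law of~$u(t)$ and the unique stationary measure is at most $Ce^{-c\nu t}$.
\item[\rm(b)] The stationary mean $\overline\Pi$ of the flux satisfies $\overline\Pi\ge c\,\EE$.
\item[\rm(c)] The averages $t^{-1}\int_0^t\Pi(u(s))\,\dd s$ satisfy the LDP on a symmetric open interval containing~$\overline\Pi$, and the rate function obeys
\begin{equation}\label{0.2}
I(-r)=I(r)+(1-T^{-1})\,r .
\end{equation}
\end{itemize}
\end{mta}

The asymptotics of exponential moments behind~(c) is also uniform in~$N$ and~$\nu$; see~\eqref{1.4}. If the fluid is driven by a deterministic force instead, we obtain a full LDP and the fluctuation relation for the work of that force.

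In dimension two, the statistics of the flux has an explicit limit when the cut-off is removed.

\begin{mtb}
Let $d=2$ and $N\to\infty$. Then $\overline\Pi/\EE\to1$ uniformly in $\nu\in(0,1]$, and for each~$\nu$,
$$
I(r)\to(1-T^{-1})\,\frac{(r-\EE)^2}{4\EE}\qquad\text{for }|r|<\frac{T+1}{T-1}\,\EE .
$$
\end{mtb}

In dimension two there is a second thermal noise, associated with the enstrophy. It is obtained by deleting the factor~$|k_j|$ in~\eqref{0.1}, so that the force becomes a space-time white noise amplified on the large scales. The resulting equation makes sense for $N=\infty$; see~\cite{DD}.

\begin{mtc}
For the two-dimensional Navier--Stokes system with this noise and with no cut-off, the law of the solution converges exponentially fast in total variation. The flux of enstrophy across the wave number~$K$ has a strictly positive mean, and it satisfies a local LDP and relation~\eqref{0.2}. The occupation measures satisfy the LDP in the $\tau$-topology.
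\end{mtc}

Let us compare these results with earlier work. The LDP for the occupation measures of the 2D Navier--Stokes system was obtained by Gourcy~\cite{Go} for a rough noise, in~\cite{JNPS1,JNPS3} for smooth kicks, and in~\cite{Ne,NPX,Zh} for smooth forces that are white in time. A fluctuation relation for a nonlinear PDE was first proved in~\cite{JNPS2}. It concerns the logarithmic ratio of transition densities for the Burgers and reaction--diffusion equations with rough kicks, and the Navier--Stokes case is left open there. The paper~\cite{JNPS4} defines an entropy production for a particle carried by the flow. It lists as further problems the positivity of this quantity, its LDP, and its relation with physical transport. A general account of fluctuation theorems is given in~\cite{CJPS}.

The closest predecessor of Theorem~C is the work of Baiesi and Maes~\cite{BM}. They identified the entropy production of the stochastic Navier--Stokes system with enstrophy currents and derived the fluctuation relation at the physical level of rigour. The algebraic symmetry goes back to~\cite{Ku,LS}. For fixed~$N$ and~$\nu$, equation~\eqref{0.1} is an elliptic diffusion, and assertion~(c) is within reach of the Lyapunov function method of Rey-Bellet and Thomas~\cite{RT}. The point of Theorem~A is its uniformity, on which Theorems~B and~C depend. Bedrossian and Liss~\cite{BL} obtained a mixing rate of order~$\nu$ for finite-dimensional models. They allow a degenerate noise, but their constants depend on the dimension. For perturbations of the 2D equation with space-time white noise, Hairer and Rosati~\cite{HR} proved global existence, and Hairer and Zhao~\cite{HZ} constructed a stationary measure when the noise is weak at high frequencies. The perturbations in these two papers are much more general than ours.

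Several ideas in the proofs are borrowed. The use of the logarithmic Sobolev inequality is due to Gross~\cite{Gr}, reverse hypercontractivity to Borell~\cite{Bo}, and lower bounds through the logarithm of a solution to Nash~\cite{Na}. Qualitative spectral gap theorems for uniformly integrable positive operators were proved by Wu~\cite{Wu} and Hino~\cite{Hi}. Our test polynomials are modelled on those used to prove superdiffusivity in equilibrium~\cite{LQSY,LRY,CET}.

The results have the following limitations. The thermal background is essential, so a spatially smooth noise is not covered. For random stirring, the LDP for the flux is local. In dimension three we do not identify the limit $N\to\infty$. Finally, the uniformity in~$\nu$ is at fixed~$T$. The stirring power is thus proportional to~$\nu$, as in Kuksin's inviscid limit~\cite{Kuk}, and (b) is not a statement on anomalous dissipation.

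\medskip
Section~\ref{s1} contains the general model, the precise statements and an outline of the argument. In Section~\ref{s2} we prove a quantitative Perron--Frobenius theorem, and in Section~\ref{s3} we verify its hypotheses. The three main theorems are proved in Sections~\ref{s4}, \ref{s5} and~\ref{s6}. The Appendix states the known results that we use.

\subsection*{Notation}
For a probability measure~$\mu$, we write $\lag F,G\rag_\mu=\int FG\,\dd\mu$. We set $\|F\|_p=(\int|F|^p\dd\mu)^{1/p}$ for every real $p\ne0$, and $\|F\|_0=\exp\int\log|F|\,\dd\mu$. These quantities are non-decreasing in~$p$. For $p>1$, the conjugate exponent is~$p'$. Outside Section~\ref{s2}, $\mu$ is the standard Gaussian measure, and $\E_\mu$ denotes integration against it. The Sobolev and H\"older--Besov spaces on the torus are $H^s$ and~$\mathcal C^s$.

\section{The model and the results}\label{s1}

\subsection{The model}
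We study the following equation in~$\R^n$:
\begin{equation}\label{1.1}
\dd x_j=\bigl(b_j(x)-\gamma_jx_j+f_j\bigr)\dd t+\sqrt{2\gamma_jT_j}\,\dd W_j,\qquad 1\le j\le n.
\end{equation}

\noindent{\bf (A) Conservation laws.} {\sl The vector field~$b$ is polynomial, and}
$$
\diver b=0,\qquad b(x)\cdot x=0,\qquad b(-x)=b(x).
$$

\noindent{\bf (B) Dissipation.} {\sl We have $\gamma_j\ge1$ for all~$j$.}

\smallskip
\noindent{\bf (C) Stirring.} {\sl The numbers~$T_j$ are positive, and there is a set of indices~$\KK$ such that $T_j=1$ and $f_j=0$ for $j\notin\KK$.}

\smallskip
It\^o's formula for~$|x|^2$ shows that solutions are global. We call $(\gamma_j,T_j,f_j)_{j\in\KK}$ the {\it stirring data}. A constant is {\it uniform\/} if it depends only on these data and on parameters that are explicitly fixed. In particular, it does not depend on~$n$ or on~$b$.

Set $\theta_j=T_j^{-1}-1$ and $U(x)=\frac12\sum_j\theta_jx_j^2$. The centred Gaussian measure with variances~$T_j$ is $\mu_T=Z^{-1}e^{-U}\mu$, where~$Z$ is a normalising constant. The {\it entropy production\/} is the sum over the modes of the power received divided by the temperature:
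\begin{equation}\label{1.2}
\sigma=\sum_j\frac{x_j(b_j+f_j)}{T_j}=b\cdot\nabla U+\sum_{j\in\KK}\frac{f_jx_j}{T_j},\qquad S_t=\int_0^t\sigma(x(s))\,\dd s .
\end{equation}
A pair $(\alpha,p)\in\R\times(1,\infty)$ is {\it admissible\/} if
\begin{equation}\label{1.3}
a_j:=\frac1p+\alpha\theta_j>0,\qquad a_j':=\frac1{p'}+(1-\alpha)\theta_j>0\qquad\text{for all }j\in\KK.
\end{equation}
Let $\JJ$ be the set of~$\alpha$ that occur in an admissible pair. It is an open interval, symmetric about~$\frac12$. It contains $[0,1]$: take $p=1/\alpha$ for $0<\alpha<1$ and a large~$p$ for $\alpha=0$. If $\theta\equiv0$, then $\JJ=\R$. If $T_j=T>1$ on~$\KK$, then $\JJ=(-\frac1{T-1},\frac T{T-1})$.

\smallskip
In the applications, the indices are those with $|k_j|\le N$, and we take $\gamma_j=|k_j|^2$, $\KK=\{j:|k_j|\le K\}$ and $\nu\in(0,1]$. The field~$b$ is $-\nu^{-1}\sP_N\lag u,\nabla\rag u$, written in one of two systems of coordinates:
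\begin{description}
\item[Model $({\rm E}_d)$:] $u=\sum x_je_j$, where $d=2$ or~$3$.
\item[Model (Z):] $u=\sum x_j|k_j|^{-1}e_j$, where $d=2$.
\end{description}
Condition~(A) holds. Indeed, $b_j$ does not depend on~$x_j$, and $\frac12|x|^2$ is the energy in the first case and the enstrophy in the second. Model~$({\rm E}_d)$ with $f=0$ is~\eqref{0.1} in the time variable~$\nu t$. In the setting of the Introduction, $\sigma=\nu^{-1}(1-T^{-1})\Pi$. In Model~(Z), the same formula holds with the flux of enstrophy.

\subsection{The results}
Unless stated otherwise, $x(0)$ is independent of the noise and has the law $\rho\mu_T$ with $\rho\le M$.

\begin{theorem}\label{t1}
Under Conditions {\rm(A)--(C)}, the following holds with uniform positive constants.
\begin{itemize}
\item[\rm(i)] There is a unique stationary measure~$\st$. For some $q_0>1$, the densities of~$\st$ and of the law of~$x(t)$ with respect to~$\mu$ are bounded by~$C$ in $L^{q_0}(\mu)$, and their distance in that space is at most $Ce^{-\delta t}$.
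\item[\rm(ii)] Let $\alpha$ vary in a fixed compact subset of~$\JJ$, and let $V$ be a Borel function with $|V|\le M$. There are numbers $Q(\alpha,V)$, independent of~$\rho$, and $c(\alpha,V)\in[C^{-1},C]$ such that, for $t\ge0$,
\begin{equation}\label{1.4}
\biggl|e^{-tQ(\alpha,V)}\,\E\exp\Bigl(-\alpha S_t+\int_0^tV(x(s))\,\dd s\Bigr)-c(\alpha,V)\biggr|\le Ce^{-\delta t}.
\end{equation}
The function~$Q$ extends holomorphically, with $|Q|\le C$, to the complex $\delta$-neighbourhood of $(\alpha,V)$. If $\theta\equiv0$, the initial law~$\st$ is also allowed.
\item[\rm(iii)] The function $\Lambda(\alpha)=Q(\alpha,0)$ is convex, and
\begin{equation}\label{1.5}
\Lambda(\alpha)=\Lambda(1-\alpha),\qquad \bar\sigma:=\int\sigma\,\dd\st=-\Lambda'(0)\ge-2\Lambda(\tfrac12)\ge0 .
\end{equation}
\end{itemize}
\end{theorem}

Define $I(r)=\sup_{\alpha\in\JJ}(-\alpha r-\Lambda(\alpha))$ and $r_*=\sup_\JJ\Lambda'$. If $\Lambda(\frac12)<0$, then the analytic function~$\Lambda$ is strictly convex. Theorem~\ref{tGE} and the symmetry~\eqref{1.5} give the following result.

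\begin{corollary}\label{c1}
Suppose that $\Lambda(\frac12)<0$. Then $r_*>\bar\sigma>0$, and for every open interval $O\subset(-r_*,r_*)$,
$$
\lim_{t\to\infty}\frac1t\log\IP\{S_t/t\in O\}=-\inf_OI .
$$
Moreover, $I(-r)=I(r)+r$ for all~$r$. If $\theta\equiv0$, then $S_t/t$ satisfies the full LDP on~$\R$ with the rate function~$I$.
\end{corollary}

For any~$\theta$, the corollary applies to the stationary flow conditioned on the initial event $\{\dd\st/\dd\mu_T\le M\}$. By~(i), the probability of this event tends to~$1$ uniformly as $M\to\infty$.

Theorem~\ref{t1} allows $b=0$, so it says nothing about the size of the flux. The next theorem uses the structure of the Navier--Stokes nonlinearity.

\begin{theorem}\label{t2}
Consider any of the Models $({\rm E}_2)$, $({\rm E}_3)$ and~{\rm(Z)}.
\begin{itemize}
\item[\rm(i)] If $\theta\not\equiv0$, there are uniform $c>0$ and~$N_0$ such that $\Lambda(\frac12)\le-c$ for all $N\ge N_0$ and $\nu\in(0,1]$. If $f\ne0$, then $\Lambda(\frac12)<0$, and in Model~{\rm(Z)} this holds uniformly in $N\ge K$ for each~$\nu$.
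\item[\rm(ii)] In Model $({\rm E}_2)$, as $N\to\infty$,
\begin{equation}\label{1.6}
\Lambda(\alpha)\to\Lambda_\infty(\alpha):=\alpha(\alpha-1)\sum_{j\in\KK}\gamma_jT_j\theta_j^2 .
\end{equation}
The convergence holds with all derivatives, locally uniformly in $\alpha\in\JJ$ and uniformly in $\nu\in(0,1]$.
\end{itemize}
\end{theorem}

Theorems~A and~B follow by returning to the original time. Note that the sum in~\eqref{1.6} is then equal to $\nu^{-1}(1-T^{-1})\EE$.

For the last theorem, regard $\mu$ and~$\mu_T$ as laws of the infinite series $\sum x_j|k_j|^{-1}e_j$ in $X=H^{-1/8}$. Let $u_0$ be independent of the noise, with the law $\rho\mu_T$, $\rho\le M$. Let $u^N$ be the solution of Model~(Z) issued from~$\sP_Nu_0$. We shall see that the functions~\eqref{1.2} converge in $L^2(\mu)$ as $N\to\infty$, and this defines~$\sigma$ on~$X$.

\begin{theorem}\label{t3}
Fix $\nu\in(0,1]$. For each $t\ge0$, $u^N(t)$ converges in probability in~$X$ to the solution~$u(t)$ of the equation without cut-off, understood in the sense of~\eqref{6.2}. This solution has the following properties.
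\begin{itemize}
\item[\rm(i)] The law of~$u(t)$ converges exponentially fast in total variation to a measure independent of~$\rho$.
\item[\rm(ii)] Estimate~\eqref{1.4} holds for~$u$. The corresponding function~$\Lambda$ is analytic on~$\JJ$ and satisfies $\Lambda(\alpha)=\Lambda(1-\alpha)$. Unless $\theta\equiv0$ and $f=0$, we have $\Lambda(\frac12)<0$, and Corollary~\ref{c1} holds for~$u$ with $\bar\sigma=-\Lambda'(0)$.
\item[\rm(iii)] The measures $t^{-1}\int_0^t\delta_{u(s)}\dd s$ satisfy the LDP in the $\tau$-topology, with the good rate function $\zeta\mapsto\sup_V\bigl(\int V\dd\zeta-Q(0,V)\bigr)$, where $V$ runs over the bounded Borel functions.
\end{itemize}
\end{theorem}

\subsection{Scheme of the proofs}
As in~\cite{JNPS1}, we study the large-time behaviour of a Feynman--Kac semigroup. The method of that paper compares nearby trajectories, and its constants deteriorate as the nonlinearity grows. We proceed differently.

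Conjugation by~$e^{\alpha U}$ removes the flux from the potential. After that, $b$ enters the generator only through $b\cdot\nabla$. The flow of~$b$ preserves~$\mu$, so this term does not affect~$\|\cdot\|_p$ for any real~$p$. The rest of the generator is an Ornstein--Uhlenbeck operator modified in finitely many variables. We show that the semigroup improves the exponent~$p$ upwards near an admissible value, and downwards through zero. These two properties take the place of compactness and irreducibility, and they yield a uniform spectral gap.

For Theorem~\ref{t2}, we test the equation against polynomials that encode the stress exerted by the small scales on a stirred mode. Theorem~\ref{t3} is obtained by passing to the limit in~\eqref{1.4} at fixed time.

\section{Large-time asymptotics for positive operators}\label{s2}

In this section, $\mu$ is any probability measure, and we write $\lag\cdot,\cdot\rag=\lag\cdot,\cdot\rag_\mu$.

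\begin{theorem}\label{tPF}
Let $1<p<q<\infty$, $0<\vk<1$ and $A\ge1$. Let $\PP$ be a positivity-preserving linear operator on $L^p(\mu)$ with the following properties.
\begin{description}
\item[Hyperboundedness.] $\|\PP F\|_q\le A\|F\|_p$ for $F\in L^p$.
\item[Uniform positivity.] $\lag G,\PP F\rag\ge A^{-1}\|F\|_\vk\|G\|_\vk$ for non-negative $F\in L^p$ and $G\in L^{p'}$.
\end{description}
Then there are $\lambda\in[A^{-1},A]$ and non-negative functions $h\in L^p$, $g\in L^{p'}$ such that $\PP h=\lambda h$, $\PP^*g=\lambda g$, $\lag g,h\rag=1$, and
\begin{gather}
C^{-1}\le\|h\|_\vk\le\|h\|_p\le C,\qquad C^{-1}\le\|g\|_\vk\le\|g\|_{p'}\le C,\label{2.1}\\
\|\lambda^{-m}\PP^mF-\lag g,F\rag h\|_p\le Ce^{-\delta m}\|F\|_p,\qquad m\ge0.\label{2.2}
\end{gather}
The positive numbers $C$ and~$\delta$ depend only on $p$, $q$, $\vk$ and~$A$.
\end{theorem}

\begin{proof}
All constants below depend only on $p$, $q$, $\vk$ and~$A$. We repeatedly use a consequence of H\"older's inequality: a lower bound for~$\|F\|_p$ and an upper bound for~$\|F\|_q$ give a lower bound for~$\|F\|_\vk$, and hence for~$\|F\|_1$.

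\smallskip
{\it Step 1: Eigenvectors}. Let $F\ge0$ and $G=(\PP F+\e)^{\vk-1}$. Then
$$
\lag G,\PP F\rag\le\|\PP F+\e\|_\vk^\vk,\qquad\|G\|_\vk\ge\|G\|_{\vk/(\vk-1)}=\|\PP F+\e\|_\vk^{\vk-1}.
$$
Using uniform positivity and letting $\e\to0$, we get $\|\PP F\|_\vk\ge A^{-1}\|F\|_\vk$. Thus $\|\PP^m1\|_p\ge A^{-m}$, and the spectral radius~$\lambda$ of~$\PP$ lies in $[A^{-1},A]$.

The spectral radius of a positive operator belongs to its spectrum. So the positive operators $(s-\PP)^{-1}$ have norms tending to infinity as $s\downarrow\lambda$. Hence there are $h_s\ge0$ with $\|h_s\|_p=1$ and $\|sh_s-\PP h_s\|_p\to0$. Since $\|\PP h_s\|_p\to\lambda$ and $\|\PP h_s\|_q\le A$, the integrals of~$h_s$ stay away from zero. A weak limit point~$h$ is therefore a non-zero non-negative solution of $\PP h=\lambda h$. Normalise it by $\|h\|_p=1$. Then $\|h\|_q\le A^2$, and so $\|h\|_\vk\ge c$.

By hyperboundedness, $\PP$ has the same spectral radius on~$L^q$ as on~$L^p$. We can thus apply the same argument to $\PP^*:L^{q'}\to L^{p'}$. It gives $g\ge0$ with $\PP^*g=\lambda g$, $\|g\|_{p'}\le A^2$ and $\|g\|_\vk\ge c$. The number $\lag g,h\rag=\lambda^{-1}\lag g,\PP h\rag$ is bounded above and below. Dividing~$g$ by it, we obtain~\eqref{2.1}.

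\smallskip
{\it Step 2: A priori inequalities}. Apply uniform positivity with~$G$ equal to the indicator of $\{\PP F<\e\}$. This gives
\begin{equation}\label{2.3}
\mu\{\PP F<\e\}\le\bigl(A\e/\|F\|_\vk\bigr)^{\vk/(1-\vk)},\qquad F\ge0 .
\end{equation}
The same holds for~$\PP^*$, so that $\mu\{g<\e\}\le C\e^{\vk/(1-\vk)}$.

Set $|F|_g=\lag g,|F|\rag$ and $\widetilde\PP=\lambda^{-1}\PP$. Treating separately the sets $\{g<\e\}$ and $\{g\ge\e\}$, we find
$$
\|F\|_p\le\mu\{g<\e\}^{1/p-1/q}\|F\|_q+(\e^{-1}|F|_g)^{\vartheta}\|F\|_q^{1-\vartheta},
$$
where $\vartheta\in(0,1)$ is the interpolation exponent. A small~$\e$ and Young's inequality give $\|F\|_p\le(2A^2)^{-1}\|F\|_q+C|F|_g$. Consequently,
\begin{equation}\label{2.4}
\|\widetilde\PP F\|_q\le\tfrac12\|F\|_q+C_1|F|_g,\qquad|\widetilde\PP F|_g\le|F|_g .
\end{equation}

{\it Step 3: Contraction}. Let $F\in L^q$ be non-zero, with $\lag g,F\rag=0$. Suppose first that $\|F\|_q\le4C_1|F|_g$, and normalise~$F$ by $|F|_g=2$. Its positive and negative parts satisfy $\lag g,F^\pm\rag=1$. Hence $\|F^\pm\|_p\ge c$ and $\|F^\pm\|_q\le8C_1$, so that $\|F^\pm\|_\vk\ge c'$. By~\eqref{2.3}, there is $\e>0$ such that the three functions $g$, $\widetilde\PP F^+$, $\widetilde\PP F^-$ are all at least~$\e$ on a set of measure at least~$\frac12$. Therefore
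\begin{equation}\label{2.5}
|\widetilde\PP F|_g=2-2\lag g,\min(\widetilde\PP F^+,\widetilde\PP F^-)\rag\le(1-\kappa)|F|_g,\qquad\kappa=\e^2/2 .
\end{equation}
As in the proof of Harris' theorem in~\cite{HM}, we combine the two norms. Put $\beta=\kappa/(2C_1)$ and $[F]=|F|_g+\beta\|F\|_q$. In the case just considered, \eqref{2.4} and~\eqref{2.5} give
$$
[\widetilde\PP F]\le(1-\kappa/2)|F|_g+\tfrac12\beta\|F\|_q .
$$
If instead $\|F\|_q>4C_1|F|_g$, then~\eqref{2.4} gives
$$
[\widetilde\PP F]\le|F|_g+\tfrac34\beta\|F\|_q\le(1-\kappa/4)|F|_g+\tfrac78\beta\|F\|_q .
$$
Thus $\widetilde\PP$ is a strict contraction on the invariant subspace $\{F\in L^q:\lag g,F\rag=0\}$, for a norm equivalent to~$\|\cdot\|_q$. Applying this to $\widetilde\PP(F-\lag g,F\rag h)$ proves~\eqref{2.2}.
\end{proof}

\section{Direct and reverse hypercontractivity}\label{s3}

Define a semigroup by
$$
\PP_t^{\alpha,V}F(x)=e^{-\alpha U(x)}\,\E_x\Bigl\{\exp\Bigl(-\alpha S_t+\int_0^tV(x(s))\,\dd s+\alpha U(x(t))\Bigr)F(x(t))\Bigr\},
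$$
and write $\PP_t^\alpha$ when $V=0$. Put $F_\alpha=e^{-\alpha U}$. Condition~\eqref{1.3} says exactly that $F_\alpha\in L^p(\mu)$ and $F_{1-\alpha}\in L^{p'}(\mu)$. Moreover,
\begin{equation}\label{3.1}
\E\exp\Bigl(-\alpha S_t+\int_0^tV(x(s))\,\dd s\Bigr)=Z^{-1}\lag\rho F_{1-\alpha},\PP_t^{\alpha,V}F_\alpha\rag_\mu .
\end{equation}

\begin{proposition}\label{p1}
Fix an admissible pair $(\alpha_0,p)$. There are uniform constants $\e,\vk\in(0,1)$ and~$C$ such that, for $|\alpha-\alpha_0|\le\e$, $p-\e\le p_0\le p$, $0\le t\le1$ and $F,G\ge0$,
\begin{align}
\|\PP_t^\alpha F\|_{p_0+\e t}&\le C\|F\|_{p_0},\label{3.2}\\
\lag G,\PP_1^\alpha F\rag_\mu&\ge C^{-1}\|F\|_\vk\|G\|_\vk .\label{3.3}
\end{align}
\end{proposition}

\subsection{The truncated equation}\label{s3.1}
Let $\chi$ be a smooth compactly supported function equal to~$1$ on~$[-1,1]$. The field $b^R=\chi(|x|/R)b$ satisfies the three identities in~(A). The {\it truncated equation\/} is obtained by replacing~$b$ with~$b^R$ in~\eqref{1.1} and~\eqref{1.2}. On a finite time interval, its solution almost surely coincides with that of~\eqref{1.1} for all large~$R$.

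The generator is $\LL_T+\aA$, where
$$
\LL_T=\sum_j\gamma_j(T_j\p_j^2-x_j\p_j),\qquad\aA=(b+f)\cdot\nabla .
$$
In $L^2(\mu_T)$, the operator~$\LL_T$ is symmetric, and integration by parts gives
\begin{equation}\label{3.4}
\aA^*=-\aA+\sigma .
\end{equation}

Call $\Phi_0$ {\it regular\/} if it is the sum of a positive constant and a non-negative function in~$C_0^\infty$. For the truncated equation, set $\Phi_t(x)=\E_x\{e^{-\alpha S_t}\Phi_0(x(t))\}$. The noise is additive, and all derivatives of the drift and of~$\sigma$ are bounded. Hence $\Phi_t$ is a smooth solution of
$$
\p_t\Phi=(\LL_T+\aA-\alpha\sigma)\Phi .
$$
For the same reason, $\Phi_t$, $1/\Phi_t$ and the derivatives of~$\Phi_t$ are $O(e^{C|x|})$, locally uniformly in~$t$. Here~$C$ need not be uniform. These bounds justify all the integrations by parts below.

The function $h_t=e^{-\alpha U}\Phi_t=\PP_t^\alpha h_0$ satisfies $\p_th=(\MM+b^R\cdot\nabla)h$, where
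\begin{equation}\label{3.5}
\MM=\sum_j\gamma_j\bigl[T_j(\p_j+\alpha\theta_jx_j)^2-x_j(\p_j+\alpha\theta_jx_j)\bigr]+\sum_jf_j(\p_j-\alpha x_j).
\end{equation}
Note that $\MM$ does not contain~$b$.

\subsection{Two differential inequalities}
Let $\ell=\log h_t$ and $\ell_j=\p_j\ell$. For a real~$\pi$ with $1+\pi\alpha\theta_j>0$ for all~$j$, let $\mm$ be the probability measure proportional to $e^{\pi\ell}\mu$. Put $D_\pi=\sum_j\gamma_j\E_\mm\ell_j^2$. We have
\begin{equation}\label{3.6}
\p_t\log\|h_t\|_\pi=\E_\mm\p_t\ell,\qquad 0\le\p_\pi\log\|h_t\|_\pi\le\tfrac12D_\pi .
\end{equation}
Indeed, the derivative in~$\pi$ equals $\pi^{-2}$ times the relative entropy of~$\mm$ with respect to~$\mu$, and we apply~\eqref{7.1} and~(B). Both formulas extend to $\pi=0$ by continuity.

\begin{lemma}\label{l1}
Fix an admissible pair $(\alpha_0,p)$. There are uniform positive constants $\e_0$, $c$, $C$ such that, for $|\alpha-\alpha_0|\le\e_0$,
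\begin{align}
\E_\mm\p_t\ell&\le C-cD_\pi&&\text{if }|\pi-p|\le\e_0,\label{3.7}\\
\E_\mm\p_t\ell&\ge cD_\pi-C&&\text{if }|\pi|\le\e_0 .\label{3.8}
\end{align}
\end{lemma}

\begin{proof}
The flow of~$b^R$ preserves~$\mu$, so $\E_\mm(b^R\cdot\nabla\ell)=0$. Integration by parts gives $\E_\mm\p_j\psi=\E_\mm(w_j\psi)$, where $w_j=x_j-\pi\ell_j$. In particular,
\begin{equation}\label{3.9}
\E_\mm\p_j^2\ell=\E_\mm(x_j\ell_j-\pi\ell_j^2),\qquad\E_\mm(x_jw_j)=1 .
\end{equation}
We insert the first identity into $\E_\mm(\MM h/h)$ and use $T_j^{-1}=1+\theta_j$. The result is
\begin{gather*}
\E_\mm\p_t\ell=\sum_j\gamma_jT_j\,\E_\mm B_j+\sum_{j\in\KK}f_j\,\E_\mm(\ell_j-\alpha x_j),\\
B_j=(1-\pi)\ell_j^2+(2\alpha-1)\theta_jx_j\ell_j+\alpha\theta_j(\alpha\theta_j-1-\theta_j)x_j^2+\alpha\theta_j .
\end{gather*}
For $j\notin\KK$ we have $B_j=(1-\pi)\ell_j^2$, which has the required form in both cases. It remains to consider $j\in\KK$.

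Let $\pi$ be close to~$p$, and put $s=1/\pi$. Substituting $\ell_j=s(x_j-w_j)$, we obtain
$$
B_j=-s(1-s)w_j^2-(s+\alpha\theta_j)\bigl(1-s+(1-\alpha)\theta_j\bigr)x_j^2+c_jx_jw_j+\alpha\theta_j,
$$
where $c_j=2s(1-s)-s(2\alpha-1)\theta_j$. By~\eqref{3.9}, the cross term has the mean value~$c_j$. By~\eqref{1.3}, the coefficient of~$x_j^2$ is negative. Thus $\E_\mm B_j\le C-c\,\E_\mm(x_j^2+\ell_j^2)$. This bound absorbs the term with~$f_j$ and proves~\eqref{3.7}.

Now let $|\pi|\le\frac14$. Young's inequality gives $B_j\ge\frac12\ell_j^2-C(1+x_j^2)$. The second identity in~\eqref{3.9} gives $\E_\mm x_j^2\le2+\pi^2\E_\mm\ell_j^2$. For small~$|\pi|$, we conclude that $\E_\mm B_j\ge\frac14\E_\mm\ell_j^2-C$. The term with~$f_j$ is absorbed again, and~\eqref{3.8} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p1}}\label{s3.3}
Take $\e=\min(\e_0,c,\frac12)$, and consider first the truncated equation with a regular~$\Phi_0$. By~\eqref{3.6} and Lemma~\ref{l1}, for $0\le t\le1$,
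$$
\frac{\dd}{\dd t}\log\|h_t\|_{p_0+\e t}\le C,\qquad\frac{\dd}{\dd t}\log\|h_t\|_{\e(1-2t)}\ge-C .
$$
The first inequality is~\eqref{3.2} for $F=h_0$. The second gives $\|h_1\|_{-\e}\ge e^{-C}\|h_0\|_\e$. Put $\vk=\e/(1+\e)$. The reverse H\"older inequality $\lag G,h_1\rag_\mu\ge\|G\|_\vk\|h_1\|_{-\e}$ then yields~\eqref{3.3} for $F=h_0$. Letting the constant part of~$\Phi_0$ go to zero, we obtain both estimates for non-negative $F,G\in C_0^\infty$.

We now let $R\to\infty$. Estimate~\eqref{3.2} persists by Fatou's lemma. Since $\PP_t^\alpha$ is given by a positive kernel, it extends to all Borel functions $F\ge0$.

To pass to the limit in~\eqref{3.3}, let $\alpha'=(1+\delta)\alpha$, where $\delta>0$ is so small that $\alpha'\in\JJ$. For the truncated equation, \eqref{3.2} bounds $\lag1,\PP_t^{\alpha'}F_{\alpha'}\rag_\mu$ and $\lag F_{1-\alpha'},\PP_t^{\alpha'}F_{\alpha'}\rag_\mu$ independently of~$R$. Up to a constant factor, these are the moments of order $1+\delta$ of the random variables
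\begin{equation}\label{3.10}
e^{-\alpha U(x(0))-\alpha S_t}\ \text{ with }x(0)\sim\mu,\qquad e^{-\alpha S_t}\ \text{ with }x(0)\sim\mu_T .
\end{equation}
Hence both families are uniformly integrable in~$R$. The first of them allows us to pass to the limit in~\eqref{3.3} for $F,G\in C_0^\infty$. The general case follows by density in $L^p\times L^{p'}$ and monotone convergence. \qed

\section{Proof of Theorem~\ref{t1}}\label{s4}

{\it Step 1: Spectral gap}. By compactness, we may restrict~$\alpha$ to a small neighbourhood of a point $\alpha_0\in\JJ$. Fix an admissible pair $(\alpha_0,p)$. A potential with $|V|\le M$ changes the kernel of~$\PP_t^\alpha$ by a factor between $e^{-Mt}$ and~$e^{Mt}$. By Proposition~\ref{p1}, Theorem~\ref{tPF} therefore applies to $\PP_1^{\alpha,V}$, with uniform constants. Set $Q(\alpha,V)=\log\lambda$.

The eigenvalue~$\lambda$ is simple, so $\PP_t^{\alpha,V}h$ is a multiple of~$h$. The factor is multiplicative and locally bounded in~$t$, and hence equals~$\lambda^t$. Thus \eqref{2.2} and~\eqref{3.2} give
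\begin{equation}\label{4.1}
\|e^{-tQ(\alpha,V)}\PP_t^{\alpha,V}F-\lag g,F\rag_\mu h\|_p\le Ce^{-\delta t}\|F\|_p,\qquad t\ge0 .
\end{equation}
By~\eqref{3.1}, this proves~\eqref{1.4} with $c(\alpha,V)=Z^{-1}\lag g,F_\alpha\rag_\mu\lag\rho F_{1-\alpha},h\rag_\mu$.

The upper bound for $c(\alpha,V)$ follows from~\eqref{2.1}. For the lower bound, we use the eigenvalue equations and uniform positivity. It then suffices to bound $\|\rho F_{1-\alpha}\|_\vk$ from below. Now $\mu_T\{\rho\ge\frac12\}\ge(2M)^{-1}$. Half of this measure lies in a region where $\sum_{j\in\KK}x_j^2\le C$, and~$U$ is bounded there. This gives the bound.

\smallskip
{\it Step 2: Analyticity}. For complex parameters, $|\PP_1^{\alpha,V}F|\le\PP_1^{\operatorname{Re}\alpha,\operatorname{Re}V}|F|$. So $\PP_1^{\alpha,V}$ is a uniformly bounded holomorphic family of operators on~$L^p$, in a complex neighbourhood of uniform size. By~\eqref{2.2}, at a real point the resolvent is uniformly bounded outside the union of two disjoint discs, centred at~$0$ and at~$\lambda$, with uniform radii. Cauchy's estimate and the Neumann series preserve this property in a smaller neighbourhood of uniform size. The eigenvalue in the second disc remains simple and depends holomorphically on the parameters; see~\cite[Chapter~VII]{Ka}. Its logarithm is the required extension of~$Q$.

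\smallskip
{\it Step 3: Mixing}. For $\alpha=0$ and $V=0$, we have the Markov semigroup. Taking $F=1$ in~\eqref{4.1}, we see that $\lambda=1$ and that $h$ is constant. We may assume that $h=1$. Then $\st=g\mu$ is stationary, and it is the only stationary measure because the diffusion is elliptic. The dual form of~\eqref{4.1} gives~(i) with $q_0=p'$.

If $\theta\equiv0$, every $p>1$ is admissible. The density of~$\st$ is then uniformly bounded in each~$L^{p'}$, and it may replace~$\rho$ in Step~1.

\smallskip
{\it Step 4: Symmetry}. Let $\Theta\Phi(x)=\Phi(-x)$. This operator commutes with~$\LL_T$ and anticommutes with $\aA$ and~$\sigma$. By~\eqref{3.4},
$$
(\LL_T+\aA-\alpha\sigma)^*=\Theta\bigl(\LL_T+\aA-(1-\alpha)\sigma\bigr)\Theta\quad\text{in }L^2(\mu_T).
$$
Let $\Phi^\alpha_t$ be the function of Section~\ref{s3.1} with $\Phi_0=1$. It follows that $\lag\Theta\Phi_s^{1-\alpha},\Phi_{t-s}^\alpha\rag_{\mu_T}$ does not depend on~$s$. Hence $\E e^{-\alpha S_t}=\E e^{-(1-\alpha)S_t}$ for the truncated equation with $\rho=1$. The uniform integrability of~\eqref{3.10} removes the truncation, and~\eqref{1.4} gives $\Lambda(\alpha)=\Lambda(1-\alpha)$.

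Finally, $\Lambda$ is the limit of the convex functions $t^{-1}\log\E e^{-\alpha S_t}$, so their derivatives converge as well. Thus $-\Lambda'(0)=\lim t^{-1}\E S_t$, and this limit equals~$\bar\sigma$ by~(i). The inequalities in~\eqref{1.5} follow from convexity and $\Lambda(0)=\Lambda(1)=0$. \qed

\medskip
We record one more estimate. By Jensen's inequality,
$$
\PP_1^{0,V}F\le\int_0^1\PP_s^0\bigl(e^V\PP_{1-s}^0F\bigr)\dd s\qquad\text{for }F\ge0 .
$$
One of the times $s$ and $1-s$ is at least~$\frac12$, so one of the two operators improves the exponent by~$\e/2$. H\"older's inequality gives
\begin{equation}\label{4.2}
Q(0,V)\le\log\bigl(C\|e^V\|_a\bigr),
\end{equation}
where $C$ and $a<\infty$ are uniform and independent of~$V$.

\section{Proof of Theorem~\ref{t2}}\label{s5}

\subsection{Test polynomials}
Let $\LL=\sum\gamma_j(\p_j^2-x_j\p_j)$. For a polynomial~$P$, define
$$
|P|_\pm^2=\lag P,(1-\LL)^{\pm1}P\rag_\mu .
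$$
All the polynomials below have degree at most six. We need two observations.

First, consider a polynomial $\sum c_{l_1\dots l_m}x_{l_1}\cdots x_{l_m}$, and let $P$ be its projection onto the $m$-th Wiener chaos. Symmetrisation of the coefficients decreases their weighted $\ell^2$ norm, so
\begin{equation}\label{5.1}
|P|_-^2\le m!\sum\frac{c_{l_1\dots l_m}^2}{1+\gamma_{l_1}+\dots+\gamma_{l_m}} .
\end{equation}

Second, expand a polynomial in the stirred variables as $P=\sum_ax_\KK^aP_a$, where the~$P_a$ depend only on the other variables. On polynomials of bounded degree, the part of~$\LL$ acting on~$x_\KK$ is bounded. Hence $|P|_\pm^2$ is uniformly equivalent to $\sum_a|P_a|_\pm^2$. The same is true for the norms defined by $(\LL_T,\mu_T)$, which are therefore equivalent to~$|\cdot|_\pm$. It also follows that the operators $x_j$ and~$\p_j$ with $j\in\KK$ are uniformly bounded in these norms.

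\begin{lemma}\label{l2}
Let $\e_N=(\log\log N)^{-1/2}$ in Model $({\rm E}_2)$, and $\e_N=1$ in Models $({\rm E}_3)$ and~{\rm(Z)}. There are uniform $C$ and~$N_0$ with the following property. For $j\in\KK$, $N\ge N_0$ and $\nu\in(0,1]$, there is an element~$Y$ of the second chaos, independent of the stirred variables, such that the numbers $c_i=-\E_\mu(b_iY)$ satisfy
$$
c_j=1,\qquad|c_i|\le C,\qquad c_i=0\ \text{ unless }k_i=\pm k_j,
$$
and
\begin{equation}\label{5.2}
|Y|_++\Bigl|b\cdot\nabla Y-\sum_ic_ix_i\Bigr|_-+\max_{i\in\KK}|b_iY+c_i|_-\le C\e_N .
\end{equation}
In dimension two, $c_i=0$ for all $i\ne j$.
\end{lemma}

\begin{proof}
{\it Step 1: General bounds}. Write $b_i=\sum_{l,m}b_{ilm}x_lx_m$ with $b_{ilm}=b_{iml}$. Since $\lag e_l,\nabla\rag e_l=0$, we have $b_{ill}=0$, so $b_i$ belongs to the second chaos. The coefficient $b_{ilm}$ vanishes unless $\pm k_i\pm k_l\pm k_m=0$ for some choice of signs. Thus, when two indices are given, at most eight values of the third contribute. Set
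$$
\omega_i=\sum_{l,m}\frac{b_{ilm}^2}{\gamma_l+\gamma_m}.
$$

In Model $({\rm E}_d)$, we have $b_i=\nu^{-1}\int(u\otimes u):\nabla e_i$, whence $|b_{ilm}|\le C\nu^{-1}|k_i|$. For the contributing indices, $\gamma_l+\gamma_m\ge c(\gamma_l+\gamma_i)$. Summing over~$l$, we get
\begin{equation}\label{5.3}
\omega_i\le C\nu^{-2}\gamma_i\log(2N/|k_i|)\quad(d=2),\qquad\omega_i\le C\nu^{-2}\gamma_iN\quad(d=3).
\end{equation}
In Model~(Z), the~$x_i$ are the coefficients of the vorticity. Two wave vectors $k'$ and~$k''$ interact with a coefficient proportional to
\begin{equation}\label{5.4}
\nu^{-1}(k'\wedge k'')\bigl(|k'|^{-2}-|k''|^{-2}\bigr).
\end{equation}
It follows that $|b_{ilm}|\le C\nu^{-1}\gamma_i|k_l|^{-1}|k_m|^{-1}$. Hence, for all~$N$,
\begin{equation}\label{5.5}
\omega_i\le\sum_{l,m}b_{ilm}^2\le C\nu^{-2}\gamma_i^2 .
\end{equation}

Let $Y=\sum y_{lm}x_lx_m$, where the matrix~$y$ is symmetric with zero diagonal. The polynomial $b\cdot\nabla Y$ has components in the first and third chaoses. Since $b\cdot\nabla$ is skew-symmetric in $L^2(\mu)$, the first component is $\sum c_ix_i$. For the third, we apply~\eqref{5.1} to the coefficients $2\sum_ib_{ill'}y_{im}$ and use the Cauchy--Schwarz inequality in~$i$. This gives
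\begin{equation}\label{5.6}
\Bigl|b\cdot\nabla Y-\sum_ic_ix_i\Bigr|_-^2\le C\sum_{i,m}\omega_iy_{im}^2 .
\end{equation}
Now let $i\in\KK$. The polynomial $b_iY+c_i$ has components in the fourth and second chaoses. By~\eqref{5.1}, the squared norm of the fourth component is at most $C\omega_i\|Y\|_2^2$. The kernel of the second is four times the product of the matrices $(b_{ilm})_{l,m}$ and~$y$. The former matrix has operator norm at most~$C\nu^{-1}$. Therefore
\begin{equation}\label{5.7}
|b_iY+c_i|_-^2\le C(\omega_i+\nu^{-2})\|Y\|_2^2 .
\end{equation}

{\it Step 2: One shell}. For $4K\le L\le N/2$, let $b_{i,L}$ be the sum of those monomials of~$b_i$ for which $L\le\max(|k_l|,|k_m|)<2L$. If $i\in\KK$, it involves only wave numbers between $L/2$ and~$2L$, and so no stirred variable. Set
$$
Y_L=-b_{j,L}/\|b_{j,L}\|_2^2 .
$$
We check that the denominator is positive for large~$L$. In Model~(Z), this is clear from~\eqref{5.4}. In Model~$({\rm E}_d)$, let $k=k_j$, let $a\perp k$ be the unit polarisation vector of~$e_j$, and put $B=k\otimes a+a\otimes k$. Write $\pi_{k'}$ for the orthogonal projection in~$\R^d$ onto~$(k')^\perp$. Wick's formula gives
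$$
\|b_{j,L}\|_2^2=c_d\,\nu^{-2}\sum\|\pi_{k'}B\pi_{k-k'}\|_{\rm HS}^2,
$$
where $c_d>0$ and the sum is over $k'\in\Z^d$ with $L\le\max(|k'|,|k-k'|)<2L$. The summand is $\|\pi_{k'}B\pi_{k'}\|_{\rm HS}^2+O(1/L)$. Its main term is a continuous function of the direction of~$k'$. It is positive when $k'\perp k+a$, because $B(k+a)\cdot(k+a)=2|k|^2$. Consequently, for $L\ge L_0$,
\begin{equation}\label{5.8}
C^{-1}\nu^{-2}L^d\le\|b_{j,L}\|_2^2\le C\nu^{-2}L^d,\qquad\|Y_L\|_2^2\le C\nu^2L^{-d}.
\end{equation}

For $Y=Y_L$, we have $c_i=\lag b_{i,L},b_{j,L}\rag_\mu/\|b_{j,L}\|_2^2$, so $c_j=1$. The measure~$\mu$ is invariant under translations of the torus, and thus $c_i=0$ unless $k_i=\pm k_j$. The remaining~$c_i$ are bounded, by~\eqref{5.8} in Model~$({\rm E}_d)$ and trivially for a fixed~$L$ in Model~(Z). In dimension two, exactly two indices have the wave vectors~$\pm k_j$. Translations act by rotations on the corresponding pair of functions~$b_{i,L}$. Their Gram matrix is therefore scalar, and $c_i=0$ for $i\ne j$.

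\smallskip
{\it Step 3: Choice of~$Y$}. In Model~(Z), take $Y=Y_L$ with a fixed large~$L$. Then $\|Y\|_2\le C\nu$, and~\eqref{5.2} follows from \eqref{5.5}--\eqref{5.7}.

In Model $({\rm E}_3)$, take $Y=Y_{N/2}$. By \eqref{5.3} and \eqref{5.6}--\eqref{5.8}, the squares of the three terms in~\eqref{5.2} are $O(N^{-1})$, $O(1)$ and~$O(N^{-2})$.

In Model $({\rm E}_2)$, we average over many shells. Let $s_*=\lfloor\frac12\log_2N\rfloor$ and
$$
Y=\frac1{\Sigma}\sum_{s=1}^{s_*}\frac1s\,Y_{2^{-s}N},\qquad\Sigma=\sum_{s=1}^{s_*}\frac1s\ge c\log\log N .
$$
This is a convex combination, so the numbers~$c_i$ are unchanged. Different shells involve different monomials. In the $s$-th shell, \eqref{5.3} gives $\omega_i\le C\nu^{-2}(2^{-s}N)^2s$. Using~\eqref{5.8}, we obtain
$$
|Y|_+^2+\sum_{i,m}\omega_iy_{im}^2\le\frac C{\Sigma^2}\sum_{s=1}^{s_*}\frac{s}{s^2}=\frac C\Sigma .
$$
Finally, $\|Y\|_2^2\le C\nu^2/N$, so the right-hand side of~\eqref{5.7} is $O(N^{-1}\log N)$.
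\end{proof}

\subsection{Positivity of the entropy production}
\begin{lemma}\label{l3}
Suppose that $\Lambda(\frac12)>-\frac1{30}$. For any polynomial~$G$ of degree at most three with zero mean under~$\mu_T$, we have
\begin{equation}\label{5.9}
|\lag G,\sigma\rag_{\mu_T}|\le C\,|\Lambda(\tfrac12)|^{1/2}\bigl(|G|_++|\aA G|_-+|\sigma G|_-\bigr),
\end{equation}
where $C$ is uniform.
\end{lemma}

\begin{proof}
In this proof, $\|\cdot\|$ and $\lag\cdot,\cdot\rag$ refer to $L^2(\mu_T)$. Fix~$\e$ with $|\Lambda(\frac12)|<\e<\frac1{30}$. The pair $(\frac12,2)$ is admissible, and the norm of $\PP_1^{1/2}$ on $L^2(\mu)$ is at least its spectral radius~$e^{\Lambda(1/2)}$. By density and Fatou's lemma, there is a regular~$\Phi_0$ with $\|\Phi_0\|=1$ such that, for all large~$R$, the function~$\Phi_t$ of Section~\ref{s3.1} with $\alpha=\frac12$ satisfies $\|\Phi_1\|\ge e^{-\e}$.

By~\eqref{3.4}, the operator $\aA-\sigma/2$ is skew-symmetric. Hence
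$$
\frac{\dd}{\dd t}\|\Phi_t\|^2=-2\mathsf D_t,\qquad\mathsf D_t=-\lag\Phi_t,\LL_T\Phi_t\rag,\qquad\int_0^1\mathsf D_t\,\dd t\le\e .
$$
Let $m_t\in[0,1]$ be the mean value of~$\Phi_t$. The Poincar\'e inequality gives $\|\Phi_t-m_t\|^2\le\mathsf D_t$. Thus $m_t\ge m_t^2\ge1-2\e-\mathsf D_t$, and
\begin{equation}\label{5.10}
\int_0^1m_t\sin(\pi t)\,\dd t\ge\frac2\pi-3\e\ge\frac12 .
\end{equation}
Moreover, $|\lag P,\Phi_t-m_t\rag|\le C|P|_-\mathsf D_t^{1/2}$ for any polynomial~$P$ of degree at most six.

Take $P=\LL_TG-\aA G+\sigma G/2$, with the untruncated~$b$. By~\eqref{3.4}, its mean value is $-\frac12\lag G,\sigma\rag$, and
$$
\frac{\dd}{\dd t}\lag G,\Phi_t-m_t\rag=-\tfrac12\lag G,\sigma\rag m_t+\lag P,\Phi_t-m_t\rag+o(1)
$$
as $R\to\infty$, uniformly in~$t$. Multiply this identity by $\sin(\pi t)$ and integrate by parts over~$[0,1]$. In view of~\eqref{5.10}, we get $|\lag G,\sigma\rag|\le C\sqrt\e\,(|G|_-+|P|_-)$. It remains to let $\e\downarrow|\Lambda(\frac12)|$.
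\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(i)]
We may assume that $\Lambda(\frac12)>-\frac1{30}$. Let $\theta_j\ne0$, and take $G=x_jY$, where~$Y$ is given by Lemma~\ref{l2}. Then
$$
\aA G=(b_j+f_j)Y+x_j\,b\cdot\nabla Y,\qquad\sigma G=\sum_{i\in\KK}x_ix_j\bigl(\theta_ib_i+f_i/T_i\bigr)Y .
$$
By~\eqref{5.2}, the bracket in~\eqref{5.9} is uniformly bounded. Next, integrate $\sigma G$ over the unstirred variables. The integral of~$Y$ is zero, and that of~$b_iY$ is the constant~$-c_i$. Therefore $\lag G,\sigma\rag_{\mu_T}=-\theta_jT_j\ne0$, and~\eqref{5.9} gives $|\Lambda(\frac12)|\ge c$.

If $f_j\ne0$, take $G=x_j$. By~\eqref{3.4}, $\lag G,\sigma\rag_{\mu_T}=\int(b_j+f_j)\,\dd\mu_T=f_j$. The bracket in~\eqref{5.9} is finite. In Model~(Z), it is bounded in~$N$ by~\eqref{5.5}.
\end{proof}

\subsection{The limit in dimension two}
\begin{proof}[Proof of Theorem~\ref{t2}(ii)]
Fix an admissible pair $(\alpha,p)$. We write~$C_t$ for uniform constants that may grow with~$t$. For the truncated equation, let $h_t=\PP_t^\alpha F_\alpha$. This corresponds to $\Phi_0=1$.

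\smallskip
{\it Step 1: A weak bound}. By \eqref{3.7} and~\eqref{3.8}, $C_t^{-1}\le\|h_t\|_0\le\|h_t\|_p\le C_t$. Integrating the same two inequalities in time, with $\pi=p$ and $\pi=0$, we get $\int_0^t(D_p+D_0)\,\dd s\le C_t$. Since $h\le1+h^p$, the Fisher information $\mathsf I(h)=\sum_j\gamma_j\int h^{-1}(\p_jh)^2\dd\mu$ satisfies $\int_0^t\mathsf I(h_s)\,\dd s\le C_t$.

Let $P$ be a polynomial of degree at most six, and put $\Psi=(1-\LL)^{-1}P$. Integration by parts and H\"older's inequality give
$$
|\lag h,P\rag_\mu|\le\|h\|_p\|\Psi\|_{p'}+\mathsf I(h)^{1/2}\Bigl(\|h\|_p\sum_j\gamma_j\|\p_j\Psi\|_{2p'}^2\Bigr)^{1/2}.
$$
Using~\eqref{7.2} and the identity $|\Psi|_+=|P|_-$, we conclude that
\begin{equation}\label{5.11}
\int_0^t|\lag h_s,P\rag_\mu|\,\dd s\le C_t|P|_- .
\end{equation}

{\it Step 2: A corrected test function}. Let $\MM^*$ be the adjoint of~\eqref{3.5} in $L^2(\mu)$. The operator $\MM^*-\LL$ acts only on the stirred variables and raises the degree by at most two. Since $T_j-1=-T_j\theta_j$, we have
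$$
\E_\mu\MM^*1=\E_\mu\MM1=\sum_j\gamma_j\bigl(T_j\alpha\theta_j+T_j\alpha^2\theta_j^2-\alpha\theta_j\bigr)=\Lambda_\infty(\alpha).
$$
Thus $\MM^*1=\Lambda_\infty(\alpha)+\sum_{j\in\KK}\bigl(A_j(x_j^2-1)+A_j'x_j\bigr)$, with uniform coefficients.

Let $Y_j$ be the polynomial of Lemma~\ref{l2} for the index~$j$. By~\eqref{5.2},
$$
|b\cdot\nabla Y_j-x_j|_-+|b\cdot\nabla(x_jY_j)-(x_j^2-1)|_-\le C\e_N .
$$
Set $G=\sum_{j\in\KK}(A_jx_j+A_j')Y_j$. Then $|G|_+\le C\e_N$, and
$$
(\MM^*-b\cdot\nabla)(1+G)=\Lambda_\infty(\alpha)+P,\qquad|P|_-\le C\e_N .
$$

{\it Step 3: Conclusion}. Test the equation for~$h_t$ against $1+G$. By~\eqref{7.2}, $|\lag h_t,G\rag_\mu|\le C_t\e_N$. Together with~\eqref{5.11}, this shows that $z(t)=\int h_t\,\dd\mu$ satisfies
$$
\Bigl|z(t)-z(0)-\Lambda_\infty(\alpha)\int_0^tz(s)\,\dd s\Bigr|\le C_t\e_N+o(1)\qquad\text{as }R\to\infty .
$$
We apply Gronwall's inequality and remove the truncation with the help of~\eqref{3.10}. This gives
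$$
\bigl|\E_\mu\PP_t^\alpha F_\alpha-e^{t\Lambda_\infty(\alpha)}\E_\mu F_\alpha\bigr|\le C_t\e_N .
$$
On the other hand, \eqref{4.1} and the bounds of Section~\ref{s4} give $|\log\E_\mu\PP_t^\alpha F_\alpha-t\Lambda(\alpha)|\le C$ for $t\ge t_0$, with uniform $C$ and~$t_0$. Hence
$$
\limsup_{N\to\infty}\,\sup_{0<\nu\le1}|\Lambda(\alpha)-\Lambda_\infty(\alpha)|\le C/t
$$
for every $t\ge t_0$. This proves~\eqref{1.6}. The convergence of the derivatives follows from Theorem~\ref{t1}(ii) and Vitali's theorem.
\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{s6}

{\it Step 1: Convergence of the solutions}. We follow the method of Da Prato and Debussche~\cite{DD}, with Theorem~\ref{t1}(i) in place of the invariance of~$\mu$. Let $\mathsf c_N=\E_\mu(\sP_Nu\otimes\sP_Nu)$, which is a constant matrix. For every $a<\infty$,
\begin{equation}\label{6.1}
\begin{gathered}
\sP_Nu\to u\quad\text{in }L^a(\mu;\mathcal C^{-1/10}),\\
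\sP_Nu\otimes\sP_Nu-\mathsf c_N\quad\text{converges in }L^a(\mu;H^{-1/8}).
\end{gathered}
\end{equation}
These standard facts follow from~\eqref{7.2} and two observations. Each Littlewood--Paley block of $u-\sP_Nu$ has bounded pointwise variance and vanishes for large~$N$; one then uses the Besov embedding. The $k$-th Fourier coefficient of the centred square is a martingale in~$N$ with variance $O\bigl((1+|k|)^{-2}\log(2+|k|)\bigr)$.

Let $z$ be the solution of the infinite linear system~\eqref{1.1} with $b=0$, $f=0$ and $z(0)=u_0$. At each time, its law has a density at most~$M$ with respect to~$\mu_T$. Put
$$
z_N=\sP_Nz,\quad\mathsf Z_N=z_N\otimes z_N-\mathsf c_N,\quad v^N=u^N-z_N,\quad\mathsf U_N=u^N\otimes u^N-\mathsf c_N .
$$
Regarding~$f$ as a vector field, we have $v^N(0)=0$ and
\begin{gather*}
\p_tv^N=\Delta v^N+f-\nu^{-1}\sP_N\diver\mathsf U_N,\\
\mathsf U_N=\mathsf Z_N+z_N\otimes v^N+v^N\otimes z_N+v^N\otimes v^N .
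\end{gather*}
By~\eqref{6.1}, Theorem~\ref{t1}(i) and H\"older's inequality, all moments of $\|\mathsf U_N(s)\|_{H^{-1/8}}$ are bounded in $N$ and~$s$. The operator $e^{s\Delta}\diver$ maps $H^{-1/4}$ to~$H^{1/2}$ with norm $O(s^{-7/8})$, and $s^{-7/8}\in L^{16/15}(0,t)$. Hence $\sup_{s\le t}\|v^N(s)\|_{H^{1/2}}$ is bounded in probability.

The product is continuous from $\mathcal C^{-1/10}\times H^{1/2}$ to~$H^{-1/8}$ and from $H^{1/2}\times H^{1/2}$ to~$L^2$; see~\cite[Chapter~2]{BCD}. For $N'>N$, the function $\varphi=\|v^N-v^{N'}\|_{H^{1/2}}^{16}$ therefore satisfies
$$
\varphi(s)\le C\int_0^s\bigl(\xi^{16}\varphi+\eta^{16}\bigr)\dd s',\qquad s\le t,
$$
where
\begin{align*}
\xi&=\|z_N\|_{\mathcal C^{-1/10}}+\|v^N\|_{H^{1/2}}+\|v^{N'}\|_{H^{1/2}},\\
\eta&=N^{-1/8}\|\mathsf U_{N'}\|_{H^{-1/8}}+\|\mathsf Z_N-\mathsf Z_{N'}\|_{H^{-1/8}}+\|z_N-z_{N'}\|_{\mathcal C^{-1/10}}\|v^{N'}\|_{H^{1/2}} .
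\end{align*}
The integral of~$\xi^{16}$ is bounded in probability, and that of~$\eta^{16}$ tends to zero in probability. By Gronwall's inequality, $v^N$ converges in probability in $C([0,t];H^{1/2})$ to a process~$v$. Thus $u^N(t)\to u(t)$, where
\begin{equation}\label{6.2}
\begin{gathered}
u=z+v,\qquad v(0)=0,\\
\p_tv=\Delta v+f-\nu^{-1}\sP_\infty\diver(\mathsf Z+z\otimes v+v\otimes z+v\otimes v).
\end{gathered}
\end{equation}
Here $\mathsf Z=\lim\mathsf Z_N$ is the Wick square of~$z$, and $\sP_\infty$ is the Leray projection. The same estimate shows that~\eqref{6.2} has only one solution $v\in C([0,t];H^{1/2})$.

\smallskip
{\it Step 2: Convergence of observables}. The $L^{q_0}$ norm of a density and the total variation distance are lower semicontinuous under convergence of finite-dimensional distributions. Hence the law of~$u(t)$ has a density bounded in $L^{q_0}(\mu)$. Moreover, for any two initial laws in our class, the laws of the solutions at times $t\le t'$ are within $Ce^{-\delta t}$ of each other. This proves~(i).

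Let $F$ belong to all the spaces $L^a(\mu)$, $a<\infty$, and let~$F^N$ be its conditional expectation given~$\sP_Nu$. Approximating~$F$ in $L^{q_0'}(\mu)$ by bounded continuous functions of finitely many coordinates and using the bounds on the densities, we see that
\begin{equation}\label{6.3}
\E\int_0^t\bigl|F^N(u^N(s))-F(u(s))\bigr|\,\dd s\to0 .
\end{equation}
This applies to any bounded Borel function~$V$. It also applies to~$\sigma$: by \eqref{5.5} and~\eqref{7.2}, the functions~\eqref{1.2} form a martingale in~$N$ that converges in every~$L^a(\mu)$.

\smallskip
{\it Step 3: Exponential moments}. Let $\mathsf M_N(t)$ be the expectation in~\eqref{1.4} for $u^N$ and~$V^N$, and let $\mathsf M(t)$ be the one for $u$ and~$V$. Estimate~\eqref{1.4} at the point $(1+\delta)(\alpha,V^N)$ gives uniform integrability. So~\eqref{6.3} implies that $\mathsf M_N(t)\to\mathsf M(t)$ for every~$t$.

Any limit point $(Q,c)$ of the bounded sequence $(Q_N,c_N)$ now satisfies $|e^{-tQ}\mathsf M(t)-c|\le Ce^{-\delta t}$, with $c\ge C^{-1}$. This determines $Q$ and~$c$, so the whole sequence converges, and~\eqref{1.4} holds for~$u$. By Vitali's theorem, $Q$ is real-analytic when~$V$ is restricted to any finite-dimensional subspace. The symmetry in~\eqref{1.5} and the bound of Theorem~\ref{t2}(i) pass to the limit. Together with Theorem~\ref{tGE}, this proves~(ii).

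\smallskip
{\it Step 4: Occupation measures}. By Theorem~\ref{tDG}, the occupation measures satisfy the LDP in the algebraic dual of the space of bounded Borel functions. The rate function is the Legendre transform~$Q^*$ of $Q(0,\cdot)$, and it is good. It remains to show that any linear functional~$\zeta$ with $Q^*(\zeta)<\infty$ is a probability measure.

We have $\zeta(V)\le Q^*(\zeta)+\sup V$ for all~$V$. By homogeneity, $\zeta(V)\le\sup V$, so $\zeta$ is positive and normalised. Next, \eqref{4.2} passes to the limit, because $\|e^{V^N}\|_a\le\|e^V\|_a$. For Borel sets $\Gamma_m\downarrow\varnothing$ and any $s>0$, it gives
$$
s\,\zeta(1_{\Gamma_m})\le Q^*(\zeta)+\log C+a^{-1}\log\bigl(1+e^{as}\mu(\Gamma_m)\bigr).
$$
Letting $m\to\infty$ and then $s\to\infty$, we see that~$\zeta$ is countably additive. This proves~(iii). \qed

\section{Appendix}

\subsection{Gaussian inequalities}
For the standard Gaussian measure~$\mu$ in any dimension, Gross' inequality~\cite{Gr} states that
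\begin{equation}\label{7.1}
\int\log\frac{\dd\mm}{\dd\mu}\,\dd\mm\le\frac12\int\Bigl|\nabla\log\frac{\dd\mm}{\dd\mu}\Bigr|^2\dd\mm
\end{equation}
for any probability measure~$\mm$ with a smooth positive density. It implies Nelson's estimate for polynomials~$P$ of degree at most~$m$:
\begin{equation}\label{7.2}
\|P\|_a\le(a-1)^{m/2}\|P\|_2,\qquad a\ge2 .
\end{equation}
For this estimate and for the Wick calculus, see~\cite{Ja}.

\subsection{The G\"artner--Ellis theorem}
The first statement is Theorem~2.3.6 of~\cite{DZ}, together with the local version given by its proof. The second is a particular case of Corollary~4.6.11 there.

\begin{theorem}\label{tGE}
Suppose that $t^{-1}\log\E e^{-\alpha S_t}$ converges to a finite differentiable function $\Lambda(\alpha)$ on an open interval $\JJ\ni0$. Let $I(r)=\sup_{\alpha\in\JJ}(-\alpha r-\Lambda(\alpha))$. Then $t^{-1}\log\IP\{S_t/t\in O\}\to-\inf_OI$ for every open interval $O\subset-\Lambda'(\JJ)$. If $\JJ=\R$, the full LDP holds with the good rate function~$I$.
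\end{theorem}

\begin{theorem}\label{tDG}
Let $\zeta_t$ be random elements of the algebraic dual of a real vector space~$\mathcal V$, endowed with the topology and the $\sigma$-algebra generated by~$\mathcal V$. Suppose that $t^{-1}\log\E e^{t\zeta_t(V)}$ converges to a finite function~$Q(V)$ that is differentiable on every finite-dimensional subspace. Then $\zeta_t$ satisfies the LDP with the good rate function $Q^*(\zeta)=\sup_V(\zeta(V)-Q(V))$.
\end{theorem}

\end{document}
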